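\documentclass[a4paper,10pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\Probtwo}{\mathscr{P}_2}
\newcommand{\reg}{\mathcal{R}}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Ent}{Ent}
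\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Constancy of the dimension for $\RCD(K,N)$ spaces via the evolution variational inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bru\`e-Semola that $\RCD(K,N)$ spaces have constant dimension. Applied to two heat kernels, the evolution variational inequality shows that small balls centred in the interior of a geodesic have comparable volumes, and the theorem follows. The argument uses no flows of vector fields, no second order calculus and no pointwise heat kernel bounds.
\end{abstract}

\tableofcontents

\section*{Introduction}

Gromov-Hausdorff limits of manifolds with a common lower Ricci bound may collapse, and it is not evident that they must lose the same number of dimensions in every region. The question goes back to Cheeger-Colding \cite{CC97} and was settled by Colding-Naber \cite{CN12}. It can also be asked for $\RCD(K,N)$ spaces \cite{AGS14,Gigli15}, the metric measure spaces which satisfy the curvature-dimension condition of Lott-Villani and Sturm \cite{LV09,Sturm06} and have a linear heat flow.

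Given such a space $(X,\dist,\meas)$, let $\reg_k$ be the set of points at which the blow-ups converge to the Euclidean space $\setR^k$. Mondino-Naber \cite{MN19} showed that the regular sets $\reg_k$, $1\le k\le N$, cover $X$ up to a negligible set. The purpose of this note is to give a simple proof of the following result of Bru\`e-Semola \cite{BS20}.

\begin{theorem}[Constancy of the dimension]\label{thm:intro}
Let $K\in\setR$, $1\le N<+\infty$ and let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space, not reduced to a point. Then $\meas(\reg_k)>0$ for exactly one integer $k$.
\end{theorem}

\paragraph*{}

We know of two earlier proofs. Both move one part of the space onto another along a flow and control how much the flow distorts it.

In \cite{BS20} this is a regular Lagrangian flow in the sense of \cite{AT14}, generated by Kantorovich potentials which are regularized through the Lewy-Stampacchia inequality. The second order calculus of \cite{Gigli18} and maximal estimates for the Green function of $X\times\setR^3$ yield a Lusin-Lipschitz property of the flow with respect to a quasi-metric. A Sard-type lemma, rectifiability and the absolute continuity of $\meas$ with respect to the Hausdorff measures then show that the flow cannot lower the dimension.

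Deng \cite{Deng25} instead extended to $\RCD(K,N)$ spaces the H\"older continuity of tangent cones along geodesics proved in \cite{CN12}. This much stronger result rests on Hessian bounds for parabolic approximations of the distance, on the second order differentiation formula of \cite{GT21}, and on a delicate induction which keeps most of a small ball close to the geodesic during the flow.

\paragraph*{}

Here no map between different parts of the space is constructed. The dimension at a regular point $x$ is determined by the rate of decay of $\meas(B(x,r))$, so it is enough to compare numbers. We proceed in three steps:
\begin{itemize}
\item[i)] up to a bounded error, $-\log\meas(B(x,\sqrt t))$ is the entropy of the heat flow $H_t\delta_x$ starting from the Dirac mass at $x$;
\item[ii)] if $x$ and $y$ are interior points of a geodesic, the difference between the entropies of $H_t\delta_x$ and $H_t\delta_y$ stays bounded as $t\downarrow0$;
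\item[iii)] any two sets of positive measure are met by the interior of a common geodesic.
\end{itemize}

The main step is ii). Let us describe it for $K=0$. We apply the evolution variational inequality to the flow starting from $\delta_y$, and we choose the other heat kernel as the comparison measure:
\begin{equation*}
2t\,\bigl(\Ent(H_t\delta_y)-\Ent(H_t\delta_x)\bigr)\le W_2^2(\delta_y,H_t\delta_x)-W_2^2(H_t\delta_y,H_t\delta_x).
\end{equation*}
By Laplacian comparison, the squared Wasserstein distance of a heat kernel from a fixed Dirac mass grows by at most $2Nt$. So the first term on the right is at most $\dist^2(x,y)+2Nt$. For the same reason, the distance of each of the two kernels from its own end of the geodesic grows by $O(t)$ at most. The ends do not move, so by the triangle inequality the kernels cannot approach each other by more than $O(t)$. Hence the second term is at least $\dist^2(x,y)-O(t)$, and it remains to divide by $t$.

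\paragraph*{}

Several ideas in this plan come from earlier work. The strategy of comparing small balls along the interior of a geodesic is due to Colding-Naber, as is the idea of combining the heat flow at time $r^2$ with Laplacian comparison from both ends. The volume comparison resulting from i) and ii) is also known: estimates of this kind were obtained by flow methods in \cite{CN12,Deng25}, see also \cite{KL18}. Step i) is a familiar property of the pointed Nash entropy, see for instance \cite{Bamler20,Ren26}. In \cite{Ren26}, which takes Theorem \ref{thm:intro} as an input, this entropy is used to show that the lower dimensional regular sets of a Ricci limit are empty. Step iii) is adapted from the final argument of \cite{BS20}. Finally, ii) was suggested by the dimensional contraction inequalities of Bolley-Gentil-Guillin-Kuwada \cite{BGGK18}, in which a gap between the entropies of two heat flows forces them to approach each other.

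What is new, to our knowledge, is the above derivation of ii), together with the resulting proof of Theorem \ref{thm:intro}. Section \ref{sec:prelim} states the results that we quote, all of which belong to the general theory preceding \cite{BS20}. Steps i) and ii) are proved in Section \ref{sec:entropy}. Step iii) and the theorem are proved in Section \ref{sec:constancy}.

\section{Preliminaries}\label{sec:prelim}

In this note a metric measure space $(X,\dist,\meas)$ consists of a complete and separable metric space with more than one point and a Borel measure with full support, finite on bounded sets. Open balls are denoted by $B(x,r)$. Geodesics are minimizing and parametrized with constant speed on $[0,1]$. They form the space $\Geo(X)$, with evaluation maps $e_s(\gamma):=\gamma(s)$.

We write $(\Probtwo(X),W_2)$ for the space of probability measures with finite second moment, endowed with the quadratic Wasserstein distance. In particular
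\begin{equation*}
W_2^2(\mu,\delta_z)=\int\dist^2(\cdot,z)\di\mu,\qquad W_2(\delta_x,\delta_z)=\dist(x,z).
\end{equation*}
The entropy is $\Ent(\mu):=\int\rho\log\rho\di\meas$ if $\mu=\rho\meas$, and $+\infty$ if $\mu$ is not absolutely continuous. If $0<\meas(A)<+\infty$, we denote by $\meas_A$ the normalized restriction of $\meas$ to $A$, so that $\Ent(\meas_A)=-\log\meas(A)$.

\subsection{$\RCD(K,N)$ metric measure spaces}

An $\RCD(K,N)$ space is a $\CD(K,N)$ space whose Sobolev space $W^{1,2}$ is Hilbert \cite{Gigli15}. It is in particular an $\RCD^*(K,N)$ space in the sense of \cite{EKS15} and an $\RCD(K,\infty)$ space in the sense of \cite{AGS14,AGMR15}. We use the definition only through the properties listed in this section.

The condition is preserved if $K$ is decreased or $N$ is increased, and multiplying the distance by $\lambda>0$ turns $K$ into $K/\lambda^2$. This allows us to fix a normalization: \emph{until Subsection \ref{subsec:conclusion}, $(X,\dist,\meas)$ is an $\RCD(-1,N)$ space with $1<N<+\infty$.}

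The Bishop-Gromov inequality \cite[Part II, Theorem 2.3]{Sturm06} says that $\meas(B(x,r))/v(r)$ is nonincreasing in $r$, where $v(r):=\int_0^r\sinh^{N-1}(s/\sqrt{N-1})\di s$. For $\lambda\ge1$ and $u\ge0$ we have $\sinh(\lambda u)\le\lambda e^{\lambda u}\sinh u$, whence $v(\lambda r)\le\lambda^Ne^{N\lambda r}v(r)$. Therefore
\begin{equation}\label{eq:BG}
\meas(B(x,\lambda r))\le e^{2N\lambda}\,\meas(B(x,r))\qquad\text{for $x\in X$, $0<r\le1$, $\lambda\ge1$.}
\end{equation}
With this volume growth, $\Ent$ is well defined on $\Probtwo(X)$, with values in $(-\infty,+\infty]$.

We also need the $\CD(-1,\infty)$ condition. If $\mu_0,\mu_1\in\Probtwo(X)$ have bounded densities and bounded supports, there is a probability measure $\Pi$ on $\Geo(X)$ such that the curve $\mu_s:=(e_s)_\sharp\Pi$ joins $\mu_0$ to $\mu_1$ and
\begin{equation}\label{eq:CD}
\Ent(\mu_s)\le(1-s)\Ent(\mu_0)+s\Ent(\mu_1)+\tfrac12s(1-s)W_2^2(\mu_0,\mu_1)\qquad\text{for $s\in[0,1]$.}
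\end{equation}

\subsection{The heat flow in the Wasserstein space}

For $\mu\in\Probtwo(X)$, the heat flow $t\mapsto H_t\mu$ is a curve in $(\Probtwo(X),W_2)$ which starts from $\mu$, is continuous on $[0,+\infty)$ and is locally absolutely continuous on $(0,+\infty)$. Its entropy is finite and nonincreasing on $(0,+\infty)$. For every $\nu\in\Probtwo(X)$ with finite entropy it satisfies the \emph{evolution variational inequality}
\begin{equation*}
\frac12\frac{\di}{\di t}W_2^2(H_t\mu,\nu)-\frac12W_2^2(H_t\mu,\nu)\le\Ent(\nu)-\Ent(H_t\mu)\qquad\text{for a.e. $t>0$.}
\end{equation*}
This is one of the equivalent definitions of the $\RCD(-1,\infty)$ condition, see \cite{AGS14} and \cite[Theorem 6.1]{AGMR15}. Multiplying by $2e^{-t}$, integrating in time and using the monotonicity of the entropy, one gets the usual integral form
\begin{equation}\label{eq:EVI}
2(1-e^{-t})\bigl(\Ent(H_t\mu)-\Ent(\nu)\bigr)\le W_2^2(\mu,\nu)-e^{-t}W_2^2(H_t\mu,\nu)\qquad\text{for every $t>0$.}
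\end{equation}
We shall use that $2(1-e^{-t})\ge t$ when $0<t\le1$.

The bound on the dimension gives a second estimate. By Theorem 3 in the introduction of \cite{EKS15}, for $\mu,\nu\in\Probtwo(X)$ and $s,t>0$ one has
\begin{equation*}
W_2^2(H_t\mu,H_s\nu)\le e^{\tau}W_2^2(\mu,\nu)+2N\,\frac{e^{\tau}-1}{\tau}\bigl(\sqrt t-\sqrt s\bigr)^2,\qquad\tau:=\tfrac23\bigl(t+\sqrt{ts}+s\bigr).
\end{equation*}
We only need the case of two Dirac masses in the limit $s\downarrow0$. Then $\tau=2t/3$ and $(e^\tau-1)/\tau\le e^\tau\le e^t$, so that
\begin{equation}\label{eq:moment}
W_2^2(H_t\delta_x,\delta_z)\le e^{t}\bigl(\dist^2(x,z)+2Nt\bigr)\qquad\text{for $x,z\in X$, $t>0$.}
\end{equation}
This is the Laplacian comparison $\Delta\dist^2(\cdot,z)\le2N+\dist^2(\cdot,z)$, integrated along the heat flow.

\subsection{Structure theory}

\begin{definition}[Regular sets]\label{def:regular}
Let $k\ge1$ be an integer. A point $x$ belongs to $\reg_k$ if, as $r\downarrow0$, the spaces $(X,r^{-1}\dist,\meas^x_r,x)$ converge to $(\setR^k,\dist_{\setR^k},c_k\leb^k,0)$ in the pointed measured Gromov-Hausdorff sense. Here
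\begin{equation*}
\meas_r^x:=\Bigl(\int_{B(x,r)}\Bigl(1-\frac{\dist(x,\cdot)}{r}\Bigr)\di\meas\Bigr)^{-1}\meas,
\end{equation*}
and $c_k>0$ is the corresponding normalizing constant for the unit ball of $\setR^k$.
\end{definition}

By Gromov's compactness theorem, it is equivalent to ask that $\setR^k$ be the only tangent space at $x$. The regular sets do not change when the distance is rescaled.

\begin{theorem}[Mondino-Naber \cite{MN19}]\label{thm:MN}
The set $X\setminus\bigcup_{1\le k\le N}\reg_k$ is $\meas$-negligible.
\end{theorem}

This result provides the decomposition to which Theorem \ref{thm:intro} refers. It plays no role in the proof that at most one regular set has positive measure.

\section{Entropy and volume along geodesics}\label{sec:entropy}

In this section we compare the volumes of small balls centred in the interior of a geodesic. We first replace volumes by entropies, and then compare the entropies. Both steps consist in a choice of $\nu$ in \eqref{eq:EVI}.

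\subsection{The entropy of the heat kernel}

\begin{lemma}\label{lemma:entropy}
There is a constant $C_N$, depending only on $N$, such that
\begin{equation*}
\bigl|\Ent(H_t\delta_x)+\log\meas(B(x,\sqrt t))\bigr|\le C_N\qquad\text{for $x\in X$, $0<t\le1$.}
\end{equation*}
\end{lemma}

\begin{proof}
Let $B:=B(x,\sqrt t)$. Since $W_2^2(\delta_x,\meas_B)\le t$, inequality \eqref{eq:EVI} with $\mu=\delta_x$ and $\nu=\meas_B$ gives
\begin{equation*}
\Ent(H_t\delta_x)+\log\meas(B)\le1.
\end{equation*}

For the lower bound, we split $X$ into annuli and apply \eqref{eq:BG}:
\begin{equation*}
Z:=\int e^{-\dist^2(x,\cdot)/t}\di\meas\le\sum_{j\ge1}e^{-(j-1)^2}\meas(B(x,j\sqrt t))\le S_N\,\meas(B),
\end{equation*}
where $S_N:=\sum_{j\ge1}e^{2Nj-(j-1)^2}<+\infty$. Write $H_t\delta_x=\rho\meas$. By Jensen's inequality,
\begin{equation*}
-\Ent(H_t\delta_x)-\frac1tW_2^2(H_t\delta_x,\delta_x)=\int_{\{\rho>0\}}\log\Bigl(\frac{e^{-\dist^2(x,\cdot)/t}}{\rho}\Bigr)\rho\di\meas\le\log Z.
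\end{equation*}
As $W_2^2(H_t\delta_x,\delta_x)\le6Nt$ by \eqref{eq:moment}, we obtain $\Ent(H_t\delta_x)+\log\meas(B)\ge-6N-\log S_N$.
\end{proof}

\subsection{A comparison result in the interior of geodesics}

The next statement is the core of the proof.

\begin{proposition}[Volume comparison]\label{prop:comparison}
Let $\gamma\in\Geo(X)$ be nonconstant, let $0<s_1<s_2<1$ and set $x:=\gamma(s_1)$, $y:=\gamma(s_2)$. Then there exists $C\ge1$, depending only on $N$, $s_1$, $s_2$ and the length of $\gamma$, such that
\begin{equation*}
\frac1C\le\frac{\meas(B(x,r))}{\meas(B(y,r))}\le C\qquad\text{for $0<r\le1$.}
\end{equation*}
\end{proposition}

\begin{proof}
Let $p:=\gamma(0)$ and $q:=\gamma(1)$. The numbers $a:=\dist(p,x)$, $\ell:=\dist(x,y)$ and $b:=\dist(y,q)$ are positive, and $a+\ell+b=\dist(p,q)$. Fix $0<t\le1$ and set $w:=W_2(H_t\delta_x,H_t\delta_y)$.

\textbf{Step 1.} We bound $w$ from below. By \eqref{eq:moment} and $e^{t/2}\le1+t$,
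\begin{equation*}
W_2(H_t\delta_x,\delta_p)\le e^{t/2}\sqrt{a^2+2Nt}\le(1+t)\Bigl(a+\frac{Nt}{a}\Bigr)\le a+\Bigl(a+\frac{2N}{a}\Bigr)t.
\end{equation*}
The same bound holds for $W_2(H_t\delta_y,\delta_q)$, with $b$ in place of $a$. Setting $\Lambda:=a+b+2N/a+2N/b$, the triangle inequality gives
\begin{equation*}
a+\ell+b=W_2(\delta_p,\delta_q)\le W_2(\delta_p,H_t\delta_x)+w+W_2(H_t\delta_y,\delta_q)\le a+w+b+\Lambda t.
\end{equation*}
Thus $w\ge\ell-\Lambda t$, and so $w^2\ge2\ell w-\ell^2\ge\ell^2-2\ell\Lambda t$. Since $1-t\le e^{-t}\le1$, it follows that
\begin{equation}\label{eq:lower}
e^{-t}w^2\ge\ell^2-(\ell^2+2\ell\Lambda)t.
\end{equation}

\textbf{Step 2.} We compare the entropies. By \eqref{eq:moment} and $e^t\le1+2t\le3$,
\begin{equation}\label{eq:upper}
W_2^2(\delta_y,H_t\delta_x)\le\ell^2+(2\ell^2+6N)t.
\end{equation}
Now apply \eqref{eq:EVI} at time $t$ with $\mu=\delta_y$ and with the fixed measure $\nu=H_t\delta_x$, which has finite entropy. By \eqref{eq:lower} and \eqref{eq:upper},
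\begin{equation*}
2(1-e^{-t})\bigl(\Ent(H_t\delta_y)-\Ent(H_t\delta_x)\bigr)\le W_2^2(\delta_y,H_t\delta_x)-e^{-t}w^2\le(3\ell^2+2\ell\Lambda+6N)t.
\end{equation*}
We divide by $2(1-e^{-t})\ge t$. Reversing $\gamma$ exchanges $x$ and $y$ and leaves $\ell$ and $\Lambda$ unchanged, so
\begin{equation*}
\bigl|\Ent(H_t\delta_y)-\Ent(H_t\delta_x)\bigr|\le3\ell^2+2\ell\Lambda+6N\qquad\text{for $0<t\le1$.}
\end{equation*}
Lemma \ref{lemma:entropy} with $t=r^2$ gives the statement, with $\log C=3\ell^2+2\ell\Lambda+6N+2C_N$.
\end{proof}

\begin{remark}
The endpoints of $\gamma$ have to be excluded. In the $\RCD(0,N)$ space $[0,+\infty)$ with measure $u^{N-1}\di u$, a small ball of radius $r$ has volume of order $r^N$ if it is centred at the origin, and of order $r$ if it is centred at any other point.
\end{remark}

\section{Constancy of the dimension}\label{sec:constancy}

To deduce Theorem \ref{thm:intro} from Proposition \ref{prop:comparison}, we check that the volumes of balls detect the dimension, and that the interiors of geodesics reach any two sets of positive measure.

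\subsection{Volume decay at regular points}

For an integer $k\ge1$ let
\begin{equation*}
D_k:=\Bigl\{x\in X:\ \lim_{j\to\infty}\frac{\meas(B(x,2^{-j-1}))}{\meas(B(x,2^{-j}))}=2^{-k}\Bigr\}.
\end{equation*}
These sets are pairwise disjoint. They are Borel, since $x\mapsto\meas(B(x,r))$ is lower semicontinuous.

\begin{lemma}\label{lemma:regular}
For every $k\ge1$ we have $\reg_k\subset D_k$.
\end{lemma}

\begin{proof}
Let $x\in\reg_k$. Spheres in $\setR^k$ are $\leb^k$-negligible, so the convergence in Definition \ref{def:regular} implies that $\meas^x_r(B(x,\lambda r))\to c_k\leb^k(B(0,\lambda))$ as $r\downarrow0$, for every $\lambda>0$. Taking the quotient of the cases $\lambda=1/2$ and $\lambda=1$, we get $\meas(B(x,r/2))/\meas(B(x,r))\to2^{-k}$.
\end{proof}

\subsection{Geodesics through sets of positive measure}

\begin{lemma}\label{lemma:geodesic}
Let $A_0,A_1\subset X$ be Borel sets of positive measure. Then there exist $\gamma\in\Geo(X)$ and $0<s<1/2$ such that $\gamma(s)\in A_0$ and $\gamma(1-s)\in A_1$.
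\end{lemma}

\begin{proof}
By inner regularity we may assume that $A_0$ and $A_1$ are compact. Take $\Pi$ and $(\mu_s)$ as in \eqref{eq:CD}, with $\mu_0=\meas_{A_0}$ and $\mu_1=\meas_{A_1}$. Then $E:=\sup_s\Ent(\mu_s)<+\infty$, and we can write $\mu_s=\rho_s\meas$.

Since $\Pi$-a.e. geodesic joins $A_0$ to $A_1$, the measure $\mu_s$ is concentrated on
\begin{equation*}
U_s:=\{z\in X:\ \dist(z,A_0)\le s\diam(A_0\cup A_1)\}\subset U_1,
\end{equation*}
and $\meas(U_1)<+\infty$. Using $u\log u\ge-1$, for every $M>1$ we find
\begin{equation*}
\mu_s(\{\rho_s>M\})\log M\le\int_{\{\rho_s>M\}}\rho_s\log\rho_s\di\meas\le E+\meas(U_1).
\end{equation*}
Therefore
\begin{equation*}
\mu_s(X\setminus A_0)\le M\,\meas(U_s\setminus A_0)+\frac{E+\meas(U_1)}{\log M}.
\end{equation*}
As $A_0$ is closed, $\meas(U_s\setminus A_0)\to0$ when $s\downarrow0$. Letting first $s\downarrow0$ and then $M\to\infty$, we see that $\mu_s(A_0)\to1$. By symmetry $\mu_{1-s}(A_1)\to1$. So, for small $s>0$, the sets $\{\gamma:\gamma(s)\in A_0\}$ and $\{\gamma:\gamma(1-s)\in A_1\}$ both have $\Pi$-measure greater than $1/2$, and they must intersect.
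\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Decreasing $K$, rescaling the distance and replacing $N$ by $3/2$ if $N=1$, we may assume that $K=-1$ and $N>1$. The regular sets are not affected.

Suppose that $\meas(D_k)>0$ and $\meas(D_n)>0$ for some $k<n$. Lemma \ref{lemma:geodesic} provides a geodesic $\gamma$ and $0<s<1/2$ such that $x:=\gamma(s)\in D_k$ and $y:=\gamma(1-s)\in D_n$. The geodesic is nonconstant, because $D_k\cap D_n=\emptyset$. By Proposition \ref{prop:comparison}, the sequence of positive numbers
\begin{equation*}
Q_j:=\frac{\meas(B(x,2^{-j}))}{\meas(B(y,2^{-j}))},\qquad j\in\setN,
\end{equation*}
is bounded. On the other hand $Q_{j+1}/Q_j\to2^{n-k}>1$ by the definition of $D_k$ and $D_n$, so $Q_j\to+\infty$. This is a contradiction.

Hence at most one of the sets $D_k$ has positive measure. By Lemma \ref{lemma:regular}, all the regular sets but at most one are negligible. By Theorem \ref{thm:MN} there is then an integer $1\le n\le N$ with $\meas(X\setminus\reg_n)=0$, and $\reg_n$ is the only regular set of positive measure.
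\end{proof}

\begin{thebibliography}{AGMR15}

\bibitem[AGMR15]{AGMR15}
L. Ambrosio, N. Gigli, A. Mondino, T. Rajala: \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}. Trans. Amer. Math. Soc. \textbf{367} (2015), 4661--4701.

\bibitem[AGS14]{AGS14}
L. Ambrosio, N. Gigli, G. Savar\'e: \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}. Duke Math. J. \textbf{163} (2014), 1405--1490.

\bibitem[AT14]{AT14}
L. Ambrosio, D. Trevisan: \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}. Anal. PDE \textbf{7} (2014), 1179--1234.

\bibitem[B20]{Bamler20}
R. H. Bamler: \emph{Entropy and heat kernel bounds on a Ricci flow background}. arXiv:2008.07093.

\bibitem[BGGK18]{BGGK18}
F. Bolley, I. Gentil, A. Guillin, K. Kuwada: \emph{Equivalence between dimensional contractions in Wasserstein distance and the curvature-dimension condition}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018); arXiv:1510.07793.

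\bibitem[BS20]{BS20}
E. Bru\`e, D. Semola: \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}. Comm. Pure Appl. Math. \textbf{73} (2020), 1141--1204; arXiv:1804.07128.

\bibitem[CC97]{CC97}
J. Cheeger, T. H. Colding: \emph{On the structure of spaces with Ricci curvature bounded below. I}. J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem[CN12]{CN12}
T. H. Colding, A. Naber: \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}. Ann. of Math. \textbf{176} (2012), 1173--1229.

\bibitem[D25]{Deng25}
Q. Deng: \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to non-branching}. Geom. Topol. \textbf{29} (2025); arXiv:2009.07956.

\bibitem[EKS15]{EKS15}
M. Erbar, K. Kuwada, K.-T. Sturm: \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}. Invent. Math. \textbf{201} (2015), 993--1071; arXiv:1303.4382.

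\bibitem[G15]{Gigli15}
N. Gigli: \emph{On the differential structure of metric measure spaces and applications}. Mem. Amer. Math. Soc. \textbf{236} (2015).

\bibitem[G18]{Gigli18}
N. Gigli: \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}. Mem. Amer. Math. Soc. \textbf{251} (2018).

\bibitem[GT21]{GT21}
N. Gigli, L. Tamanini: \emph{Second order differentiation formula on $\RCD^*(K,N)$ spaces}. J. Eur. Math. Soc. \textbf{23} (2021), 1727--1795.

\bibitem[KL18]{KL18}
V. Kapovitch, N. Li: \emph{On dimensions of tangent cones in limit spaces with lower Ricci curvature bounds}. J. Reine Angew. Math. \textbf{742} (2018), 263--280.

\bibitem[LV09]{LV09}
J. Lott, C. Villani: \emph{Ricci curvature for metric-measure spaces via optimal transport}. Ann. of Math. \textbf{169} (2009), 903--991.

\bibitem[MN19]{MN19}
A. Mondino, A. Naber: \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}. J. Eur. Math. Soc. \textbf{21} (2019), 1809--1854.

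\bibitem[R26]{Ren26}
T. Ren: \emph{The regular set of Ricci limit spaces}. arXiv:2610.41449.

\bibitem[S06]{Sturm06}
K.-T. Sturm: \emph{On the geometry of metric measure spaces. I, II}. Acta Math. \textbf{196} (2006), 65--131 and 133--177.

\end{thebibliography}

\end{document}
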